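# Packing dijoins in weighted digraphs with no long holes or with treewidth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornuéjols, Liu and Ravi proved the Edmonds–Giles min-max relation between dicuts and dijoins for chordal digraphs. They conjectured that it holds whenever there is no chordless cycle of length more than five. We prove a stronger form of their conjecture, with a strongly polynomial algorithm. We also prove the relation for all digraphs of treewidth at most three, for the duals of the planar ones, and for all clique sums of these classes. The constants five and three are best possible.

## 1. Introduction

Digraphs and multigraphs are finite and loopless. Let D = (V,A) be a digraph. A set U ⊆ V is *closed* if no arc enters it, and *nontrivial* if ∅ ≠ U ≠ V. A *dicut* is the set δ⁺(U) of arcs leaving a nontrivial closed set U. A *dijoin* is a set of arcs meeting every dicut.

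Given w ∈ ℤ₊^A, a *packing* is a list of dijoins that uses each arc a at most w(a) times. Call D *Mengerian* if, for every w, the maximum size of a packing equals the minimum weight τ of a dicut. Disconnected digraphs and digraphs without dicuts are trivially Mengerian.

### Previous results

Edmonds and Giles [9] conjectured that every digraph is Mengerian, and Schrijver [18] disproved this. The case w = 1 is Woodall's conjecture. The following digraphs are known to be Mengerian:

- source-sink connected digraphs (Schrijver [19]; Feofiloff and Younger [10]);
- orientations of graphs of treewidth at most two (Lee and Wakabayashi [16]);
- duals of planar digraphs with no K₅−e minor (Lee and Williams [17]);
- orientations of chordal graphs (Cornuéjols, Liu and Ravi [7]).

Results that restrict the weights appear in [1,2].

Cornuéjols, Liu and Ravi conjectured that their theorem extends to *5-chordal* graphs, those with no chordless cycle of length more than five. Gutiérrez [14] posed the planar dual form of Woodall's conjecture for treewidth three as a problem and settled special cases of it.

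### New results

A *cycle* of D need not be directed. It is *chordless* if no arc joins two nonconsecutive vertices. A *source of the cycle* is a vertex that is the tail of both of its arcs on the cycle.

A simple 3-connected graph is *internally 4-connected* if, whenever it is the edge-disjoint union of two subgraphs sharing three vertices, one of them has at most three edges. Call a multigraph *tame* if each of its internally 4-connected minors has at most 7 vertices or at most 12 edges.

**Theorem 1.** A digraph D is Mengerian in each of the following cases.

**(a)** Every chordless cycle of D has at most two sources. This includes every orientation of a 5-chordal graph. In this case a maximum packing, listed with multiplicities, can be found in strongly polynomial time.

**(b)** The underlying graph of D is tame. This includes all graphs of treewidth at most three, and all duals of planar graphs of treewidth at most three.

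**(c)** D is obtained from digraphs as in (a) and (b) by any sequence of two operations: gluing two digraphs along a common clique, and passing to a digraph with the same vertices and the same reachability relation.

Part (a) proves the conjecture of [7], and it also allows chordless cycles of any length, provided they have at most two sources. By (c), for an acyclic digraph it is enough that its transitive reduction has treewidth at most three.

Planar duality exchanges directed cycles with minimal dicuts. So (b) solves the problem of [14], with arbitrary weights.

**Corollary 2.** In a planar digraph of treewidth at most three with nonnegative integer arc weights, the minimum weight of a directed cycle equals the maximum size of a packing of feedback arc sets.

Graphs with no K₅−e minor have treewidth at most three (see [14]). Thus Theorem 1 contains the min-max theorems of [7], [16] and [17]. We do not claim that it contains the source-sink connected theorem. Section 6 shows that "two sources", "5-chordal" and "treewidth three" are all sharp.

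**Sources of ideas.** We work with net-degree vectors of dijoins. Section 2 adapts the exchange argument of Davies and McDiarmid [8] for strongly base orderable matroids, which Abdi, Cornuéjols and Zlatin [1] applied to dijoins. Section 3 is guided by Kelly and Rival's theorem on crown-free lattices [15]. Section 4 rests on a gluing formula for separations of order three. The decomposition used there is in the spirit of Grohe [13].

## 2. A sufficient condition for packing

All vectors are rational and are extended by zeros when necessary. Write b(U) for the sum of b(v) over v ∈ U. A *root* is a vector e_u − e_v, possibly zero. For x ∈ ℚ^A put

∂x = Σ_{a=uv} x(a)(e_u − e_v).

Then ∂x(U) = x(δ⁺(U)) for closed U. Define

B(D) = { b ∈ ℚ^V : b(V) = 0, and b(U) ≥ 1 for every nontrivial closed U }.

This set depends only on the reachability relation of D.

Call S ⊆ ℤ^V *exchangeable* if for all p,q ∈ S there are roots d₁,…,d_k with sum q − p such that p + Σ_{i∈I} d_i ∈ S for every I ⊆ {1,…,k}. Call B ⊆ ℚ^V *good* if every point of B lies in the convex hull of an exchangeable subset of B.

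**Lemma 3.** Let S be exchangeable, let s₁,…,s_t ∈ S, and let x₁,…,x_t ∈ ℤ₊^A. These vectors can be rechosen, keeping Σs_i and Σx_i fixed, so that the vectors r_i = s_i − ∂x_i pairwise differ by at most 1 in every coordinate.

*Proof.* Choose them to minimize Σ‖r_i‖². Suppose that |r₁(v) − r₂(v)| ≥ 2 for some v.

Break the passage from (s₁,x₁) to (s₂,x₂) into moves: the roots supplied by exchangeability, and |x₂(a) − x₁(a)| unit changes for each arc a. Applying any subset of the moves to (s₁,x₁) gives a pair in S × ℤ₊^A. Each move changes s − ∂x by a root.

Regard these roots as arcs on V. By Euler's theorem they can be reoriented so that indegree and outdegree differ by at most one at each vertex. Let I be the set of moves whose direction is kept. Replace the two pairs by the results of applying I, and its complement, to (s₁,x₁).

Both sums are preserved, and now every coordinate of r₁ − r₂ has absolute value at most 1. The parities of these coordinates are unchanged, so ‖r₁ − r₂‖ has decreased. Since r₁ + r₂ is unchanged, this contradicts minimality. ∎

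A rational point b of conv S is the average of a finite list of points of S. Taking all x_i = 0 in Lemma 3 gives:

(1) If S is exchangeable and b ∈ conv S, then b is an average of points of S that agree with b in all its integer coordinates. In particular, b ∈ S if b is integral.

**Lemma 4.** Good sets are closed under unions, integer translations, Minkowski sums, and *slicing*: fixing a coordinate at an integer value and then deleting that coordinate. For a root d and an integer c, the sets ℚd and {λd : λ ≥ c} are good.

*Proof.* A Minkowski sum of exchangeable sets is exchangeable, by concatenating the lists of roots. Only slicing needs further argument.

By (1), it suffices to show that {s ∈ S : s(v) = c} is exchangeable when S is. In a list of roots joining two of its points, equally many have +1 and −1 at v. Pair these up and replace each pair by its sum, which is a root vanishing at v. ∎

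**Proposition 5.** If B(D) is good, then D is Mengerian.

*Proof.* A packing has size at most τ, and we may assume 1 ≤ τ < ∞. The point ∂w/τ lies in B(D), hence in conv S for some exchangeable S ⊆ B(D). Apply (1) to the τ-fold sum S + ⋯ + S. It gives ∂w = s₁ + ⋯ + s_τ with s_i ∈ S.

Apply Lemma 3, starting from x₁ = w and x₂ = ⋯ = x_τ = 0. The resulting integer vectors r_i sum to zero and pairwise differ by at most 1 in each coordinate. So they all vanish, and ∂x_i ∈ B(D) for every i. The supports of the x_i are therefore dijoins, and Σx_i = w. ∎

**Lemma 6.** Suppose D = D[V₁] ∪ D[V₂], where Z = V₁ ∩ V₂ is a nonempty clique. If B(D[V₁]) and B(D[V₂]) are good, then so is B(D).

*Proof.* Write D_i = D[V_i]. The clique has a directed Hamiltonian path z₁…z_k. Every closed set meets Z in a prefix Z_j = {z₁,…,z_j}, where 0 ≤ j ≤ k. By Lemma 4 it suffices to prove

B(D) = B(D₁) + B(D₂) − (e_{z₁} − e_{z_k}).

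Evaluate a vector of the right side on a nontrivial closed set U. If ∅ ≠ U∩Z ≠ Z, the value is at least 1 + 1 − 1. Otherwise the last term vanishes, the first two are nonnegative, and one of them is at least 1.

Conversely, let b ∈ B(D). Write b = x₁ + x₂ with x_i ∈ ℚ^{V_i} and x_i(V_i) = 0. Let U be a nontrivial closed set of D_i. If U∩Z = ∅, then x_i(U) = b(U) ≥ 1. If U ⊇ Z, then x_i(U) = b(U ∪ V_{3−i}) ≥ 1.

For 0 < j < k, let g_i(j) be the minimum of x_i(U) over closed sets U of D_i with U∩Z = Z_j, or +∞ if there is none. Then g₁(j) + g₂(j) ≥ 1. Choose θ_j with 1 − g₁(j) ≤ θ_j ≤ g₂(j), and put d_j = e_{z_j} − e_{z_{j+1}}. Then

x₁ + Σθ_j d_j ∈ B(D₁) and x₂ + Σ(1−θ_j)d_j ∈ B(D₂).

These two vectors sum to b + e_{z₁} − e_{z_k}. ∎

We will show that B(D) is good in cases (a) and (b). Part (c) then follows from Lemma 6 and Proposition 5.

## 3. Chordless cycles with at most two sources

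In this section D is weakly connected, has n vertices, and satisfies hypothesis (a). Let R(v) be the set of vertices that can reach v, including v itself.

**Lemma 7.** There are no vertices a₁,…,a_k, b₁,…,b_k with k ≥ 3 such that a_i ∈ R(b_j) exactly when j ∈ {i−1, i} modulo k.

*Proof.* Suppose there are. Draw the 2k-cycle a₁b₁a₂b₂… on the circle ℝ/2kℤ, with a_i at 2i and b_i at 2i+1. Put

I(v) = {i : a_i ∈ R(v)}, J(v) = {j : v ∈ R(b_j)}.

Let W be the set of vertices for which both sets are nonempty.

For v ∈ W, the pairs a_i b_j with i ∈ I(v) and j ∈ J(v) form a complete bipartite subgraph of the drawn cycle. As k ≥ 3, this subgraph is one edge or two adjacent edges. Let φ(v) be the midpoint of the edge, or the common end of the two edges. Then φ sends each a_i and b_j to its drawn position.

Let uv be an arc of D[W]. Choose i ∈ I(u) ⊆ I(v) and j ∈ J(v) ⊆ J(u). Both φ(u) and φ(v) lie on the edge a_i b_j. If φ(u) = b_j, then |I(v)| ≥ |I(u)| = 2, so φ(v) = b_j. Similarly, φ(v) = a_i implies φ(u) = a_i. Thus **each arc stays within one drawn edge and moves weakly from its a-end toward its b-end.**

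Each step of an undirected walk in D[W] therefore has a signed displacement in [−1,1]. The total displacement of a closed walk is a multiple of 2k.

Follow a directed path from a₁ to b₁, then go backward along a directed path from a₂ to b₁, and continue around. Each path maps into the corresponding drawn edge, so this closed walk has displacement 2k.

Take a shortest closed walk C in D[W] with nonzero displacement. It has length at least six. A repeated vertex or a chord would split it into two shorter closed walks whose displacements add up to that of C. Hence C is a chordless cycle.

Traverse C with positive displacement, and lift φ along it to a sequence in ½ℤ starting at t₀. There are 2k points j + ¼, with j ∈ ℤ, in the interval (t₀, t₀+2k). For each, take the first step that passes above it. This step is increasing and lies within [j, j+1]. It uses an arc forward if j is even and backward if j is odd. These 2k steps are distinct and occur in order. So C has at least k ≥ 3 sources, a contradiction. ∎

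Lemma 7 says that the family {R(v)} is *totally balanced*: its incidence matrix has no submatrix that is the incidence matrix of a cycle of length at least three. We use the following theorem.

**Nest point theorem** (Brouwer and Kolen [5]; Anstee and Farber [3]). If a family of subsets of V is totally balanced, then every nonempty Y ⊆ V has a point y such that the traces on Y of the members containing y form a chain under inclusion.

Let 𝓛 be the family of nonempty intersections of one or more sets R(v), ordered by inclusion. The conclusion of the theorem also holds for 𝓛, because an intersection of members of a finite chain belongs to that chain.

At most |Y| distinct traces on Y contain the nest point y, and the others are traces on Y − y. By induction, |𝓛| ≤ n(n+1)/2.

**Lemma 8.** Let ∅ ≠ 𝓚 ⊆ 𝓛, with 𝓚 ∪ {∅} closed under intersection. Some X ∈ 𝓚 has at most one upper cover and at most one lower cover in 𝓚. For any such X, the family (𝓚 − X) ∪ {∅} is closed under intersection.

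*Proof.* Choose a minimal Y ⊆ V on which the members of 𝓚 ∪ {∅} have distinct traces. Then Y ≠ ∅. By closure under intersection, inclusion of traces is equivalent to inclusion of members.

Let y be a nest point of Y. By minimality, there are X₀, X₁ ∈ 𝓚 ∪ {∅} with y ∉ X₀ and X₁∩Y = (X₀∩Y) ∪ {y}. The members of 𝓚 containing y form a chain. Let X be the smallest, so X ⊆ X₁.

All members above X lie in this chain, so X has at most one upper cover. Every member strictly below X avoids y, and hence is contained in X∩X₀ ⊊ X. So X has at most one lower cover.

Finally, a member with at most one upper cover is not the intersection of two strictly larger members. ∎

Let ρ: ℚ^V → ℚ^𝓛 be the linear map sending e_v to e_{R(v)}.

**Proposition 9.** In polynomial time one can construct an acyclic digraph (𝓛,F) with |F| ≤ 2|𝓛|, and a vector ℓ ∈ {0,1}^F, such that

b ∈ B(D) ⇔ ρb = ∂f for some f ∈ ℚ^F with f ≥ ℓ.

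*Proof.* For a poset 𝓚, let B(𝓚) consist of the vectors with total zero and value at least 1 on every nontrivial down-set.

If 𝓘 is a down-set of 𝓛, then U = {v : R(v) ∈ 𝓘} is closed. Every member of 𝓛 contains some R(u) and is contained in some R(v). Hence U is nontrivial exactly when 𝓘 is. Every closed U arises in this way, from 𝓘 = {X ∈ 𝓛 : X ⊆ U}. Therefore b ∈ B(D) if and only if ρb ∈ B(𝓛). As D is connected, ∂**1** ∈ B(D), so B(𝓛) ≠ ∅.

Starting from 𝓚 = 𝓛, delete elements X as in Lemma 8 until one element remains. Write X⁺ and X⁻ for the upper and lower covers of X, when they exist. Put d⁺ = e_X − e_{X⁺} and d⁻ = e_{X⁻} − e_X. We claim that:

- if both covers exist, B(𝓚) = B(𝓚−X) + ℚ₊d⁺ + ℚ₊d⁻;
- if only X⁺ exists, B(𝓚) = B(𝓚−X) + {λd⁺ : λ ≥ 1};
- if only X⁻ exists, B(𝓚) = B(𝓚−X) + {λd⁻ : λ ≥ 1}.

For "⊇", note that d⁺ and d⁻ are nonnegative on down-sets. A nontrivial down-set of 𝓚 restricts to a nontrivial down-set of 𝓚−X, with two exceptions. They are {X} in the second case and 𝓚−X in the third. On these sets the value is λ ≥ 1.

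For "⊆", let b ∈ B(𝓚). In the second case b(X) ≥ 1, and in the third b(X) ≤ −1. Suppose b(X) ≥ 0, so that X⁺ exists, and put b′ = b − b(X)d⁺. Given a nontrivial down-set 𝓘′ of 𝓚−X, add X to it exactly when X⁺ ∈ 𝓘′. The result is a nontrivial down-set 𝓘 of 𝓚, and b′(𝓘′) = b(𝓘) ≥ 1. So b′ ∈ B(𝓚−X). If b(X) < 0, use b′ = b + b(X)d⁻ and X⁻ in the same way. This proves the claim.

By the claim, B(𝓚) stays nonempty. Hence X always has a cover: otherwise {X} and its complement would both be nontrivial down-sets, forcing B(𝓚) = ∅.

At the end B(𝓚) = {0}. Let F consist of the arcs XX⁺ and X⁻X met along the way, with the lower bounds given by the claim. All these arcs go upward in 𝓛. Finally, 𝓛 can be built by intersecting with the sets R(v) one at a time, and each X can be found by inspection. ∎

**Proof of Theorem 1(a).** In ℚ^{V ⊔ 𝓛}, consider

{∂f : f ≥ ℓ} + Σ_v ℚ(e_v − e_{R(v)}).

This set is good by Lemma 4. Slicing all the 𝓛-coordinates at zero gives B(D), by Proposition 9. So B(D) is good and D is Mengerian. (For disconnected D, the set B(D) is empty and hence good.)

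For the algorithm, compute τ by minimum cut computations after adding reverse arcs of infinite capacity. Assume 1 ≤ τ < ∞. Replace w by min(w,τ), which preserves τ.

Form a network from (𝓛,F) by adding, for each a = uv ∈ A, an arc from R(v) to R(u), possibly a loop. Call this arc a as well, and set ℓ(a) = 0. By Proposition 9, the support in A of any circulation h ≥ ℓ is a dijoin.

By the same proposition and flow integrality, one flow computation finds an integer circulation g ≥ τℓ that equals w on A. We decompose g in the standard way (cf. [4]). Start with t = τ and repeat these steps while t > 0.

1. Find an integer circulation h with ⌊g/t⌋ ≤ h ≤ ⌈g/t⌉.
2. For each arc e with r_e = g(e) mod t nonzero, put λ_e = r_e if h rounds up at e, and λ_e = t − r_e otherwise.
3. Let λ be the least λ_e, or λ = t if there is none. Output h with multiplicity λ, and replace (g,t) by (g − λh, t − λ).

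While t stays positive, each ratio g(e)/t stays between its previous floor and ceiling, and at least one more ratio becomes an integer in each round. So every h satisfies h ≥ ℓ, and there are at most |A| + |F| + 1 rounds. The supports in A form a packing of size τ.

Since F is acyclic, initially g(e) ≤ w(A) ≤ |A|τ for every e. So all ratios are at most |A|, and they can be rounded using comparisons. The algorithm is strongly polynomial. ∎

## 4. Tame graphs

For a multigraph G = (V,E), let d(U) be the number of edges leaving U. Let d(X,Y) be the number of edges between disjoint sets X and Y. We use the identity

(2) d(U) + d(U′) = d(U∩U′) + d(U∪U′) + 2d(U∖U′, U′∖U).

Define

C(G) = { y ∈ ℚ^V : y(V) = 0, and |y(U)| ≤ d(U)/2 − 1 for all nontrivial U },

O(G) = C(G) + deg_G/2.

The inequalities for U and V∖U are equivalent. Call G *good* if O(G) is good. A disconnected graph is good, because O(G) is then empty.

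**Theorem 10.** Every tame multigraph is good.

This implies that B(D) is good whenever the underlying graph of D is tame. Indeed, let G_K have 2K parallel edges for each arc of D, where K ≥ 1. It is tame and has even degrees, so C(G_K) is good. Moreover,

K∂**1** + C(G_K) = { b : b(V) = 0, and b(U) + 2K|δ⁻(U)| ≥ 1 for all nontrivial U },

where δ⁻(U) is the set of arcs entering U. The union of these sets over all K is B(D).

### 4.1 Gluing along at most three vertices

Let G be the edge-disjoint union of **connected** subgraphs G₁ and G₂, with vertex sets V₁ and V₂. Suppose Z = V₁∩V₂ has one, two or three vertices.

If |Z| ≤ 2, choose r ∈ Z. If |Z| = 3, let r be a new vertex. Put Z′ = Z∖{r}. Obtain G_i⁺ from G_i by adding one edge zr for each z ∈ Z′.

**Lemma 11.** If G₁⁺ and G₂⁺ are good, then G is good.

*Proof.* We show that C(G) = C(G₁⁺) + C(G₂⁺), where for |Z| = 3 the right side is sliced at r-coordinate 0. It follows that O(G) is an integer translate of O(G₁⁺) + O(G₂⁺), sliced at r-coordinate 3 when |Z| = 3. Lemma 4 then finishes the proof.

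*The inclusion ⊇.* Let y = y₁ + y₂ belong to the right side, and let U ⊆ V be nontrivial. After complementing if necessary, |U∩Z| ≤ |Z|/2. Put U_i = U∩V_i. Then

d_{G₁⁺}(U₁) + d_{G₂⁺}(U₂) = d_G(U) + 2|U∩Z|.

If |U∩Z| = 1, both U_i are nontrivial. If U∩Z = ∅, at least one is nontrivial, and the other is nontrivial or empty. In both cases, adding the inequalities gives |y(U)| ≤ d_G(U)/2 − 1.

*The inclusion ⊆.* Let y ∈ C(G). Write y = x₁ + x₂ with x_i ∈ ℚ^{V_i} and x_i(V_i) = 0. For U ⊆ V_i and Y ⊆ Z, put

h_i(U) = x_i(U) + d_{G_i}(U)/2, g_i(Y) = min{ h_i(U) : U∩Z = Y }.

By (2), h_i is submodular, and hence so is g_i.

Suppose U is nontrivial in V_i and U∩Z is ∅ or Z. Then h_i(U) ≥ 1, by the inequality of C(G) for U or for V_i∖U. Therefore g_i(∅) = g_i(Z) = 0.

Now let ∅ ≠ Y ≠ Z. Taking the union of two minimizers shows that g₁(Y) + g₂(Y) ≥ 1. We also have g_i(Y) + g_i(Z∖Y) ≥ 1. To see this, take minimizers U and U′. By (2),

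h_i(U) + h_i(U′) = h_i(U∩U′) + h_i(U∪U′) + d_{G_i}(U∖U′, U′∖U).

All three terms on the right are nonnegative. One of the first two is at least 1 unless U and U′ partition V_i. In that case the third is at least 1, because G_i is connected.

Put γ₁(Y) = g₁(Y) and γ₂(Y) = g₂(Z∖Y). Both are submodular and vanish at ∅ and Z. We have shown that

(3) γ_i(Y) + γ_j(Z∖Y) ≥ 1 for all i,j ∈ {1,2} and ∅ ≠ Y ≠ Z.

We seek θ ∈ ℚ^{Z′} such that

y₁ = x₁ + Σθ_z(e_z − e_r) ∈ C(G₁⁺), y₂ = x₂ − Σθ_z(e_z − e_r) ∈ C(G₂⁺).

It suffices to check sets U avoiding r. Those disjoint from Z satisfy their inequalities already. For the others, put Y = U∩Z, so that d_{G_i⁺}(U) = d_{G_i}(U) + |Y|. Their inequalities follow from

(4) 1 − |Y|/2 − γ_i(Y) ≤ θ(Y) ≤ γ_i(Z∖Y) − 1 + |Y|/2

for i = 1,2 and all nonempty Y ⊆ Z′.

Let α_z = min_i γ_i({z}) and β_z = min_i γ_i(Z−z). For Y = {z}, condition (4) reads

(5) ½ − α_z ≤ θ_z ≤ β_z − ½.

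This interval is nonempty by (3). That settles |Z| ≤ 2.

Let |Z| = 3. For Y = Z, condition (4) reads |θ(Z)| ≤ ½. Together with (5), this implies (4) for Y = Z−z, because θ(Z−z) = θ(Z) − θ_z. Under (5), the sum θ(Z) ranges over [3/2 − Σα_z, Σβ_z − 3/2]. So it remains to prove Σα_z ≥ 1 and Σβ_z ≥ 1.

Two of the three minima α_z are attained by the same γ_i. Naming Z = {u,v,z} accordingly, submodularity and (3) give

Σα = γ_i({u}) + γ_i({v}) + γ_j({z}) ≥ γ_i({u,v}) + γ_j({z}) ≥ 1.

In the same way, with a suitable naming,

Σβ = γ_i(Z−u) + γ_i(Z−v) + γ_j(Z−z) ≥ γ_i({z}) + γ_j(Z−z) ≥ 1. ∎

### 4.2 Short exchanges

We use two published results.

**Matroids from crossing families** (Frank and Tardos [11]; Fujishige [12]). Let f be an integer function on the nontrivial subsets of V. Suppose it satisfies the submodular inequality for U,U′ whenever U∩U′ ≠ ∅ and U∪U′ ≠ V. Then, for any integer k, the set

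{ x ∈ [0,1]^V : x(V) = k, and x(U) ≤ f(U) for all nontrivial U }

is empty or is the base polytope of a matroid.

**Symmetric exchange** (Brualdi [6]). If P,Q are bases of a matroid and p ∈ P∖Q, then some q ∈ Q∖P makes both P−p+q and Q−q+p bases.

For a ∈ ℤ^V, put

f(U) = (deg(U) + d(U))/2 − 1 − a(U).

The first term counts the edges meeting U, so f is integral. By (2), the set (O(G) − a) ∩ [0,1]^V, if nonempty, is the base polytope of a matroid M_a.

Call a pairing of P∖Q with Q∖P *valid* if exchanging any subset of the pairs turns P into a basis. If every two bases of M_a have a valid pairing, then the vectors a + χ_P, for bases P, form an exchangeable set. Hence:

(6) G is good if O(G) is covered by boxes a + [0,1]^V for which every two bases of M_a have a valid pairing.

**Lemma 12.** Two bases P,Q of M_a with |P∖Q| ≤ 3 have a valid pairing, unless P△Q is a stable set of six vertices in G.

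*Proof.* For |P∖Q| ≤ 2, use symmetric exchange. So let |P∖Q| = 3.

Put W = P△Q and R = P∩Q. Contract R and restrict to W. This gives a matroid of rank three, with rank function rk and bases {p₁,p₂,p₃} = P∖Q and {q₁,q₂,q₃} = Q∖P. Put f′(U) = f(U) − |U∩R|. A triple T ⊆ W is a basis exactly when |T∩U| ≤ f′(U) for all nontrivial U ⊆ V. In particular, f′(U) ≥ rk(U∩W).

Join p_i to q_j if they can be exchanged symmetrically. A perfect matching in this bipartite graph is a valid pairing, so suppose there is none. The graph has no isolated vertex. By Hall's theorem, we may assume that p₁,p₂ are adjacent only to q₃, and q₁,q₂ only to p₃. Thus, for i ∈ {1,2}, the following triples are bases:

(7) {p_i,p₃,q₃}, {p_i,q₁,q₂}, {p₁,p₂,q_i}, {q_i,p₃,q₃}.

Every two elements of W now lie in a basis, so they are independent.

For each i,j ∈ {1,2}, the failed exchange of p_i and q_j gives a dependent triple. It has one element from each of {p₁,p₂}, {q₁,q₂} and {p₃,q₃}. These four triples come from four different partitions of W into two triples, so no two are equal or disjoint.

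Adding any further element to one of them creates a basis from (7). So each is a flat of rank two, and any two share exactly one element. No element lies in three of them, since that would require seven elements. Hence each element of W lies in exactly two.

Each of the four triples T violates an inequality:

|T∩U| > f′(U) ≥ rk(U∩W) for some nontrivial U.

This forces U∩W = T and f′(U) = 2. Take the sets U,U′ of two different triples T,T′. Then U∩U′ contains exactly one element of W, and U∪U′ contains exactly five. Both sets are nontrivial, and (2) gives

4 = f′(U∩U′) + f′(U∪U′) + d(U∖U′, U′∖U) ≥ 1 + 3 + d(U∖U′, U′∖U).

So no edge of G joins T∖T′ to T′∖T.

For distinct u,v ∈ W, one of the triples contains u but not v, and another contains v but not u. Thus W is stable. ∎

### 4.3 Proof of Theorem 10

Take a counterexample G with the fewest vertices, and then the fewest edges. It is connected. Tameness is preserved by taking minors and by adding parallel edges.

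Suppose Z is a vertex cut of minimum size and |Z| ≤ 3. Every component of G−Z is adjacent to every vertex of Z. Divide the components into two nonempty groups, and assign each edge inside Z to either side. This gives connected graphs G₁,G₂ as in Section 4.1. Each G_i⁺ is tame, because it is a minor of G, obtained by contracting a component on the other side. By Lemma 11, G₁⁺ and G₂⁺ cannot both be smaller than G. Consequently:

(i) G has no vertex cut of size at most two.

(ii) No set of three vertices separates the rest of G into two parts with at least two vertices each.

By (i), if |V| ≤ 8, then G has no stable set of size six. If |V| ≤ 7, any two bases satisfy |P∖Q| ≤ 3, so G is good by Lemma 12 and (6). Hence |V| ≥ 8.

Suppose a vertex v has exactly three neighbours, forming a set Z. Let G₂ consist of all edges within Z ∪ {v}, and let G₁ be the rest. Then G₂⁺ has five vertices. The graph G₁⁺ is isomorphic to G with the edges inside Z and the repeated edges at v removed. By minimality:

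(iii) A vertex with exactly three neighbours has degree three and lies in no triangle.

By (i)–(iii), the simple graph underlying G is internally 4-connected. It is tame and has at least eight vertices, so it has at most twelve edges. It is therefore cubic on eight vertices. By (iii), G is itself simple and triangle-free.

By (ii), no two vertices have three common neighbours. So each of the 24 two-edge paths lies in at most one 4-cycle, and there are at most six 4-cycles. The four vertices outside a 4-cycle span four edges, so they also form a 4-cycle. Thus the 4-cycles form at most three complementary pairs.

We have O(G) ⊆ [1,2]^V, so we take a = **1**. A 4-set P corresponds to the vector y that equals ½ on P and −½ elsewhere. To decide whether P is a basis, it suffices to check sets U with |U| ≤ 4.

If U induces a forest, then d(U) ≥ |U| + 2, and its inequality holds automatically. Otherwise U is a 4-cycle, and its inequality says that P is neither U nor V∖U. So the bases are exactly the 4-sets that are not vertex sets of 4-cycles.

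By Lemma 12, only disjoint bases P,Q remain to be considered. Pair them uniformly at random. A 4-cycle has j ∈ {1,2,3} vertices in P. It contains one vertex of each pair with probability j!(4−j)!/4! ≤ ¼. Complementary 4-cycles define the same event. So the pairing is valid with probability at least 1 − ¾ > 0.

By (6), G is good, a contradiction. ∎

## 5. Treewidth three and planar duals

The next two lemmas complete the proof of Theorem 1(b), and hence of Theorem 1(c) and Corollary 2.

**Lemma 13.** An internally 4-connected graph H with treewidth at most three and at least seven vertices is the cube. Hence graphs of treewidth at most three are tame.

*Proof.* In a separation of order three, a side with at least two vertices outside the separator has at least five edges. So H satisfies (ii) and (iii).

Since H is a spanning subgraph of a 3-tree, it has a tree-decomposition with bags of size four in which adjacent bags share exactly three vertices. Each tree edge gives a separation of order three. By (ii), exactly one side has just one vertex outside the separator. Direct the tree edge toward the other side, and let X be the bag at a sink.

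Each branch at X contains exactly one vertex outside X. So every vertex outside X has a triple of X as its neighbourhood. These triples are distinct by (ii), and there are at least three of them. They cover all pairs in X, so X is stable by (iii). Each vertex of X has at least three neighbours, so all four triples occur. Thus H is the cube. ∎

**Lemma 14.** The dual of a planar graph G of treewidth at most three is tame.

*Proof.* We first verify the standard fact that planar duality preserves internal 4-connectivity.

Let H be simple and 3-connected. Partition its edges into F₁,F₂, each of size at least four. Form a connected bipartite multigraph Γ whose nodes are the components of the subgraphs formed by F₁ and F₂, with one edge for each shared vertex. The cycle rank of Γ is

λ = rk(F₁) + rk(F₂) − rk(F₁∪F₂),

where rk is the rank function of the cycle matroid. We claim that exactly three vertices are shared if and only if λ ≤ 2. The forward direction is immediate.

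Suppose λ ≤ 2. By 3-connectivity, every node of Γ has degree at least two, nodes of degree two are single edges of H, and no two such nodes are adjacent. Also Σ(deg_Γ − 2) = 2λ − 2 ≤ 2.

If all nodes on one side had degree two, Γ would have at least eight edges, and all nodes on the other side would have degree at least three. The sum would then be at least 8/3, which is impossible. So each side has one node of degree three, and all other nodes have degree two.

A node of degree two would be joined twice to the opposite node of degree three. The third edge at that node would be a bridge of Γ, giving a cut vertex of H. Hence Γ has two nodes and three edges, proving the claim.

Planar duality preserves λ and preserves being simple and 3-connected. It therefore preserves internal 4-connectivity.

Now let H be an internally 4-connected minor of the dual of G. Its dual H* is an internally 4-connected minor of G. By Lemma 13, H* is the cube or has at most six vertices. In the first case H has six vertices. In the second, H* is planar and so has at most twelve edges, and the same holds for H. ∎

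## 6. Sharpness

Schrijver's example [18] has vertices o_i and n_i for i ∈ ℤ₆. For each even i, it has three arcs of weight one forming a path

Π_i: o_{i−1} ← o_i → n_{i+1} ← n_{i+2}.

Its arcs of weight zero are o_i → o_{i+1} and n_i → n_{i+1} for even i, and o_i → n_i for all i. We include the short verification that it is not Mengerian.

A closed set is given by the indices O of its o-vertices and the indices I ⊆ O of its n-vertices. Each of these sets contains both neighbours of each of its odd indices. Let s and t count even and odd indices. Then s ≥ t + 1 for such a set unless it is ∅ or ℤ₆. The weight of the dicut is

2s(O) − t(O) + s(I) − 2t(I).

If O ≠ ℤ₆, this is at least 2(s(O) − t(O)) ≥ 2. If O = ℤ₆, it equals 3 + s(I) − 2t(I), which is at least 2 because I ≠ ℤ₆. The source o₀ gives weight two, so τ = 2.

Suppose the arcs of weight one are coloured with two colours, each class a dijoin. The dicuts at o_i and n_{i+1} force the middle arc of Π_i to differ in colour from both end arcs. The dicut with O = ℤ₆ and I = ∅ forces the middle arc of some Π_i to differ from the other two middle arcs.

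Now take O = I = {i−2, i−1, i}. The arcs of weight one in this dicut are the middle arc of Π_i and one end arc of each other path. They all have the same colour, a contradiction.

**Treewidth.** Deleting o₀ and n₀ leaves an outerplanar graph. So the example has treewidth at most four, and "three" cannot be increased in Theorem 1(b).

**Chordless cycles.** Take the transitive closure, giving the new arcs weight zero. It is still not Mengerian. Its chordless cycles of length at least four alternate between sources and sinks.

A source of such a cycle has two out-neighbours, so it lies in one of the three cliques {o_i,n_i} with i even. The sources of the cycle are pairwise nonadjacent. Hence every chordless cycle has at most three sources and length at most six. So neither "two sources" nor "5-chordal" can be relaxed in Theorem 1(a).

## References

1. A. Abdi, G. Cornuéjols, M. Zlatin. On packing dijoins in digraphs and weighted digraphs. *SIAM J. Discrete Math.* 37 (2023).
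2. A. Abdi, M. Dalirrooyfard, M. Neuwohner. Strong orientation of a connected graph for a crossing family. *Oper. Res. Lett.* (2025).
3. R. Anstee, M. Farber. Characterizations of totally balanced matrices. *J. Algorithms* 5 (1984).
4. S. Baum, L. Trotter. Integer rounding and polyhedral decomposition for totally unimodular systems. In *Optimization and Operations Research*, Springer, 1978.
5. A. Brouwer, A. Kolen. A super-balanced hypergraph has a nest point. Report, Mathematisch Centrum, Amsterdam, 1980.
6. R. Brualdi. Comments on bases in dependence structures. *Bull. Austral. Math. Soc.* 1 (1969).
7. G. Cornuéjols, S. Liu, R. Ravi. A min-max relation on dicuts and dijoins in weighted chordal digraphs. arXiv:2501.10918.
8. J. Davies, C. McDiarmid. Disjoint common transversals and exchange structures. *J. London Math. Soc.* 14 (1976).
9. J. Edmonds, R. Giles. A min-max relation for submodular functions on graphs. *Ann. Discrete Math.* 1 (1977).
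10. P. Feofiloff, D. Younger. Directed cut transversal packing for source-sink connected graphs. *Combinatorica* 7 (1987).
11. A. Frank, É. Tardos. Matroids from crossing families. In *Finite and Infinite Sets*, North-Holland, 1984.
12. S. Fujishige. Structures of polyhedra determined by submodular functions on crossing families. *Math. Programming* 29 (1984).
13. M. Grohe. Quasi-4-connected components. *ICALP* 2016.
14. J. Gutiérrez. Towards a dual version of Woodall's conjecture for partial 3-trees. arXiv:2408.05703.
15. D. Kelly, I. Rival. Crowns, fences, and dismantlable lattices. *Canad. J. Math.* 26 (1974).
16. O. Lee, Y. Wakabayashi. Note on a min-max conjecture of Woodall. *J. Graph Theory* 38 (2001).
17. O. Lee, A. Williams. Packing dicycle covers in planar graphs with no K₅−e minor. *LATIN* 2006.
18. A. Schrijver. A counterexample to a conjecture of Edmonds and Giles. *Discrete Math.* 32 (1980).
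19. A. Schrijver. Min-max relations for directed graphs. *Ann. Discrete Math.* 16 (1982).
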